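\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title{A Short Proof of the \\[6pt] Noncommutative ADHM Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{{\sf p}}
\newcommand{\qp}{{\sf q}}
\newcommand{\Pp}{{\sf P}}
\newcommand{\Qp}{{\sf Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\Tr}{Tr}
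\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Brain and Landi constructed from monads a noncommutative family of rank
two instantons of charge $-k$ on the sphere $S^4_\theta$, for every
$k\geq1$. We prove their theorem by a short matrix calculation. The
complement of the ADHM projection is a linear expression in the basic
projection. The curvature is the same expression in the basic
curvature, compressed to the bundle. Neither twistor space nor the
classical ADHM theorem is used. A variant of the calculation applies to
monads with coefficients in an arbitrary $*$-algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this article is to give an elementary proof of the main
theorem of Brain and Landi \cite{bl:adhm}, which carries the ADHM
construction \cite{adhm} over to the noncommutative four-sphere
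$S^4_\theta$ of \cite{cl}. For each $k\geq1$ the self-dual monads are
parameterised by a noncommutative algebra, and they define a projection
$\Pp$ on $S^4_\theta$ with coefficients in this algebra. The theorem
\cite[Props.~4.10, 4.11 and 4.14]{bl:adhm} says that $\Pp$ has trace
$2$, that its Grassmann connection has anti-self-dual curvature, and
that its topological charge is $-k$.

In \cite{bl:adhm} the projection is built on the deformed twistor space
and brought down to $S^4_\theta$ by means of the quaternionic
structure. Anti-self-duality is inferred from the classical ADHM
theorem. The charge is found by adjoining a square root of the Gram
matrix of the monad and splitting $1-\Pp$ into $k$ projections. Later
treatments deform the entire classical construction, by a cocycle twist
\cite{bl:mod,bvs} or at the level of $C^*$-algebras \cite{brain}. The
most direct earlier argument known to us computes the curvature on
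twistor space, finds it to be of type $(1,1)$, and then applies the
twistor characterisation of anti-self-dual forms
(\cite[Rem.~4.12]{bl:adhm}, \cite{bvs}, {\em cf}.\ also \cite{bl:hopf}).

We compare $\Pp$ directly with the projection $\qp$ of the Hopf bundle.
The monad provides constant matrices $L_1,\ldots,L_k$ and an inverse
Gram matrix $(g_{rs})$, and with $\pp=1-\qp$ one has
$$
1-\Pp=\sum\nolimits_{r,s}g_{rs}\,L_r\,\qp\,L_s^*,\qquad
\Pp(\D\Pp)^2=\sum\nolimits_{r,s}g_{rs}\,\Pp L_r\;\pp(\D\pp)^2\,L_s^*\Pp .
$$
The first formula shows that $\Pp$ lives on $S^4_\theta$. The second,
obtained by differentiating $\Pp L_r\qp=0$ once, reduces
anti-self-duality to that of the basic instanton, which we check at a
single point of $S^4$. Both calculations take place in a
graded-commutative subalgebra, so no deformation phases occur in them.
Two matrix products then give the charge. This removes twistor space
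and its complex structure, the classical ADHM theorem, the square root
and the functorial deformation of the space of monads.

The ingredients have the following antecedents. The second formula is a
global form of the classical calculation of the ADHM curvature in a
quaternionic chart, for which see Atiyah's lectures \cite{atiyah}. The
classical charge is computed there by recognising the complementary
bundle as a sum of $k$ Hopf bundles. Our intertwiners are unnormalised
versions of those in \cite[Lem.~5.3]{lprs} and
\cite[Lem.~4.13]{bl:adhm}. The cancellation of phases is observed in
\cite[Lem.~4.8]{bl:adhm}, and passing to the torus-invariant part of a
tensor product is the idea of the splitting homomorphism of \cite{cdv}.

Sect.~\ref{se:basic} fixes notation and proves the known facts about the
basic instanton that we need. Sect.~\ref{se:adhm} states and proves the
theorem. Sect.~\ref{se:general}, which is not needed for that proof,
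shows that the formulae for the curvature and the charge persist when
the commutation relations between the parameters are dropped.

\section{The Hopf Bundle}\label{se:basic}

We describe the noncommutative spheres by deforming the product of
classical forms, as in \cite{cl,cdv} and \cite[Sect.~2]{lprs}.

\subsection{The noncommutative spheres}
Let $\Omega(S^7)$ be the algebra of polynomial differential forms on the
unit sphere of $\C^4$. We grade it by \emph{weights} in $\ZZ^2$, giving
$z_j$ and $\D z_j$ the weight $w_j$ and their conjugates the weight
$-w_j$, where
$$
w_1=-w_2=(1,0),\qquad w_3=-w_4=(0,1).
$$
Both entries in the $j$-th row of the $4\times2$ matrix
$$
\Psi=\begin{pmatrix}z_1&z_2&z_3&z_4\\-z_2^*&z_1^*&-z_4^*&z_3^*\end{pmatrix}^{\mathrm t}
$$
then have weight $w_j$. Identifying quaternions with $2\times2$ complex
matrices, we may view $\Psi$ as a unit vector in $\HH^2$. The projection
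onto the line which it spans is
\begin{equation}\label{eq:q0}
\qp_0=\frac12\begin{pmatrix}1+x&y\\ \bar y&1-x\end{pmatrix},
\qquad (x,y)\in S^4\subset\RR\oplus\HH .
\end{equation}
This defines the Hopf map and an inclusion
$\Omega(S^4)\subset\Omega(S^7)$.

The algebras $\Omega(S^4_\theta)\subset\Omega(S^7_\theta)$ are these same
vector spaces, with the same differential and involution. The product
of forms $\xi,\zeta$ of weights $u,v$ is changed to
$$
\xi\zeta:=c(u,v)\,\xi\wedge\zeta,\qquad
c(u,v):=\exp\left(-\tfrac12\pi\ii\theta(u_1v_2-u_2v_1)\right),
$$
so that
\begin{equation}\label{eq:comm}
\xi\zeta=(-1)^{\deg\xi\deg\zeta}\,c(u,v)^2\,\zeta\xi .
\end{equation}
In particular $\Psi_{ja}\Psi_{lb}=\eta_{jl}\Psi_{lb}\Psi_{ja}$, where
$\eta_{jl}:=c(w_j,w_l)^2$ is the deformation matrix of \cite{bl:adhm}.
The degree zero parts are written $\A(S^4_\theta)\subset\A(S^7_\theta)$.

Write $y=y_0+y_1\mathbf i+y_2\mathbf j+y_3\mathbf k$ and orient $S^4$ by
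$\D y_0\wedge\D y_1\wedge\D y_2\wedge\D y_3$ at the pole $x=1$. The Hodge
operator $*_\theta$ and the integral on $\Omega(S^4_\theta)$ are those of
the round sphere. The weights come from a torus of rotations, so
$*_\theta$ preserves them and hence commutes with left and right
multiplication by $\A(S^4_\theta)$. For the same reason the integral
vanishes on non-zero weights, and so it is a closed graded trace. Such a
trace pairs with K-theory \cite[Ch.~III]{connes}: the \emph{charge}
$$
\Top(e):=-\frac1{8\pi^2}\int\Tr\left(e(\D e)^4\right)
$$
of an idempotent $e$ defines an additive map on $\K_0(\A(S^4_\theta))$.

\subsection{The curvature of the basic instanton}
For any idempotent $e$, differentiating $e^2=e$ gives
$e\,\D e=\D e\,(1-e)$. The curvature of the Grassmann connection
$e\circ\D$ is therefore
\begin{equation}\label{eq:curv}
e(\D e)^2=\D e\,(1-e)\,\D e .
\end{equation}
In the deformed product we still have $\Psi^*\Psi=\II_2$, since
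$c(-w_j,w_j)=1$. We put
$$
\qp:=\Psi\Psi^*,\qquad \pp:=1-\qp,\qquad
f:=\pp(\D\pp)^2=\D\qp\;\qp\;\D\qp .
$$
The $(j,l)$ entries of these matrices lie in $\Omega(S^4_\theta)$ and have
weight $w_j-w_l$. The next lemma is known \cite{cl,cdv,lvs}. We prove it
in order to keep the argument self-contained.

\begin{lem}\label{le:basic}
One has $*_\theta f=-f$ and $\Top(\qp)=1$.
\end{lem}

\begin{proof}
For a classical matrix $X$ whose $(j,l)$ entry has weight $w_j-w_l$, put
$\widehat X_{jl}:=c(w_l,w_j)X_{jl}$. The map $X\mapsto\widehat X$ takes
classical matrix products to deformed ones, because
$$
c(w_m,w_j)\,c(w_l,w_m)\,c(w_j-w_m,w_m-w_l)=c(w_l,w_j).
$$
It commutes with $\D$ and with the Hodge operator, preserves traces, and
sends $\qp_0$ to $\qp$. We may therefore assume that $\theta=0$.

Conjugation of \eqref{eq:q0} by $\mathrm{Sp}(2)$ gives a transitive
action on $S^4$ by rotations, under which $f$ is conjugated by constant
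matrices. So it suffices to compute at the pole $x=1$. There $\D x=0$ and
$f=\frac14\diag(0,\D\bar y\wedge\D y)$, with
$$
\D\bar y\wedge\D y=2(\omega_1\mathbf i+\omega_2\mathbf j+\omega_3\mathbf k),
\qquad \omega_1=\D y_0\wedge\D y_1-\D y_2\wedge\D y_3,
$$
and $\omega_2,\omega_3$ obtained by permuting $1,2,3$ cyclically. These
three forms are anti-self-dual. They satisfy
$\omega_a\wedge\omega_b=-2\delta_{ab}\,\mathrm{vol}$, whence
$\Tr f^2=3\,\mathrm{vol}$. As $S^4$ has volume $8\pi^2/3$, we get
$\Top(\pp)=-1$, and so $\Top(\qp)=1$.
\end{proof}

\section{The ADHM Family}\label{se:adhm}

We first recall the algebra of parameters and draw one consequence from
each of its two sets of relations. The theorem then follows by matrix
multiplication. Throughout, $a,b\in\{1,2\}$, $j,l\in\{1,\ldots,4\}$ and
$r,s,t\in\{1,\ldots,k\}$, and $X^*$ is the conjugate transpose of a
matrix $X$.

\subsection{The algebra of self-dual monads}
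Given four matrices $M^j$ of size $(2k+2)\times k$, write
$$
(N^1,N^2,N^3,N^4):=(-M^{2*},\,M^{1*},\,-M^{4*},\,M^{3*}).
$$

\begin{defn}\label{de:B}
Let $\B$ be the unital $*$-algebra generated by the entries of the
$M^j$, subject to the commutation relations
\begin{equation}\label{eq:Bcomm}
M^j_{ir}M^l_{i's}=\eta_{lj}\,M^l_{i's}M^j_{ir},\qquad
M^j_{ir}(M^l_{i's})^*=\eta_{jl}\,(M^l_{i's})^*M^j_{ir},
\end{equation}
and the monad equations
\begin{equation}\label{eq:monad}
N^jM^l+\eta_{lj}\,N^lM^j=0 .
\end{equation}
\end{defn}

This is the algebra $\A(\widetilde{\mathcal M}^{SD}_{\theta;k})$ of
\cite{bl:adhm}. The second relation in \eqref{eq:Bcomm} is not displayed
in that paper, but it is used there in Lemmas~4.8 and~4.9; see
Rem.~\ref{re:mixed} below. We work in $\B\otimes\Omega(S^7_\theta)$, omit
tensor signs, and write $\D$ and $*_\theta$ for $\id\otimes\D$ and
$\id\otimes*_\theta$.

Give the entries of $M^j$ the weight $-w_j$ and their adjoints the weight
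$w_j$. Then $N^j$ also has weight $-w_j$, so the relations are
homogeneous and $\B$ is graded. Let
$$
\cC_4\subset\B\otimes\Omega(S^4_\theta),\qquad
\cC_7\subset\B\otimes\Omega(S^7_\theta)
$$
be the parts of total weight zero. They are differential
$*$-subalgebras, and $*_\theta$ preserves $\cC_4$.

\begin{lem}\label{le:comm}
The algebra $\cC_7$ is graded-commutative.
\end{lem}

\begin{proof}
It is spanned by tensors $\beta\xi$, with $\beta\in\B$ of some weight
$-u$ and $\xi$ a form of weight $u$. By \eqref{eq:Bcomm}, elements
$\beta,\beta'$ of weights $-u,-v$ satisfy
$\beta\beta'=c(u,v)^{-2}\beta'\beta$. This cancels the phase in
\eqref{eq:comm}.
\end{proof}

The monad map and its quaternionic conjugate, called $\sigma_z$ and
$\sigma_{J(z)}$ in \cite{bl:adhm}, are the two matrices
$\sigma_a:=\sum_jM^j\Psi_{ja}$. Their entries lie in $\cC_7$.

\begin{lem}\label{le:gram}
One has $\sigma_a^*\sigma_b=\delta_{ab}\,h$, where $h$ is a self-adjoint
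$k\times k$ matrix over $\cC_4$.
\end{lem}

\begin{proof}
Put $\tau_a:=\sum_jN^j\Psi_{ja}$, so that $\tau_1=-\sigma_2^*$ and
$\tau_2=\sigma_1^*$. By \eqref{eq:monad},
$$
\tau_a\sigma_b+\tau_b\sigma_a
=\sum\nolimits_{j,l}(N^jM^l+\eta_{lj}N^lM^j)\,\Psi_{ja}\Psi_{lb}=0 .
$$
This says that $\sigma_2^*\sigma_1=\sigma_1^*\sigma_2=0$ and
$\sigma_1^*\sigma_1=\sigma_2^*\sigma_2=:h$. Moreover
$2h=\sum_a\sigma_a^*\sigma_a=\sum_{j,l}\eta_{lj}M^{j*}M^l\,\qp_{lj}$ has
entries in $\cC_4$.
\end{proof}

\subsection{The projection, its curvature and its charge}
The matrix $h$ is the $\rho^2$ of \cite{bl:adhm}, and the construction
requires that its inverse be adjoined. Since the entries of $h$ commute,
this amounts to inverting $\Delta:=\det h$. We do so by passing to the
ordinary rings of fractions
$\cC_4[\Delta^{-1}]\subset\cC_7[\Delta^{-1}]$. The differential extends to
both by the quotient rule, and $*_\theta$ extends to the first by
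linearity. With $g:=h^{-1}$, the ADHM matrices are
$$
\Qp:=\sigma_1g\sigma_1^*+\sigma_2g\sigma_2^*,\qquad
\Pp:=\II_{2k+2}-\Qp .
$$
In \cite{bl:adhm} these are written on $\C^4_\theta$. They are unchanged by
rescaling $z$, so nothing is lost by working on the unit sphere.

To compare $\Pp$ with constant families we need non-zero weights as well.
Adjoin $\Delta^{-1}$ freely to $\B\otimes\A(S^7_\theta)$, and let $\cR$ be
the subalgebra generated by $\B\otimes\A(S^4_\theta)$ and $\Delta^{-1}$.
Identities between functions in $\cC_7[\Delta^{-1}]$ remain true in this
extension. The charge of a family is defined in \cite{lprs,bl:adhm} by
pairing its K-theory class with the fundamental class of $S^4_\theta$.
The pairing is additive and gives $\Top(e)$ on a constant family
$1\otimes e$. Thus a family has charge $m$ whenever its class in
$\K_0(\cR)$ is the image of a class of charge $m$ in
$\K_0(\A(S^4_\theta))$.

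\begin{thm}[Brain--Landi]\label{th:main}
For every $\theta\in\RR$ and every $k\geq1$:
\begin{enumerate}
\item[(i)] $\Pp$ is a projection of trace $2$ with entries in
$\cC_4[\Delta^{-1}]$, so it is a family of rank two bundles over
$S^4_\theta$;
\item[(ii)] the curvature $F=\Pp(\D\Pp)^2$ of the connection
$\Pp\circ\D$ satisfies $*_\theta F=-F$;
\item[(iii)] $\Qp$ is equivalent over $\cR$ to the direct sum of $k$
copies of $\qp$. Hence $[\Pp]=(2k+2)[1]-k[\qp]$ in $\K_0(\cR)$, and $\Pp$
has charge $-k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L_r$ be the $(2k+2)\times4$ matrix with entries
$(L_r)_{ij}:=M^j_{ir}$, and put $V_r:=L_r\Psi$. The two columns of $V_r$
are the $r$-th columns of $\sigma_1$ and $\sigma_2$. Lemma~\ref{le:gram}
and the definition of $\Qp$ therefore read
\begin{equation}\label{eq:Q}
V_r^*V_s=h_{rs}\,\II_2,\qquad
\Qp=\sum\nolimits_{r,s}g_{rs}\,V_rV_s^*
=\sum\nolimits_{r,s}g_{rs}\,(L_r\qp L_s^*).
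\end{equation}
Here and below we move $g_{rs}$ past matrices of weight zero, as
Lemma~\ref{le:comm} allows.

\smallskip
(i) The last expression in \eqref{eq:Q} has entries in
$\cC_4[\Delta^{-1}]$. From $gh=\II_k$ we get $\Qp V_t=V_t$, and so
$\Qp^2=\Qp$. Also $\Qp^*=\Qp$, because $g^*=g$. Since the entries of the
$V_r$ and their adjoints commute,
$$
\Tr\Qp=\sum\nolimits_{r,s}g_{rs}\Tr(V_s^*V_r)
=2\sum\nolimits_{r,s}g_{rs}h_{sr}=2k .
$$

(ii) Differentiating $V_r=L_r\qp\Psi$ gives
$\D V_r=L_r\,\D\qp\,\Psi+V_r\,\Psi^*\D\Psi$. As $\Pp V_r=0$, it follows
that
$$
\D\Pp\;V_r=-\Pp\,\D V_r=-\Pp\,(L_r\,\D\qp\,\Psi).
$$
Substitute this equation and its adjoint into $F=\D\Pp\;\Qp\;\D\Pp$,
which is \eqref{eq:curv}. Since $\D\qp\,\Psi\Psi^*\,\D\qp=f$, the result
is
\begin{equation}\label{eq:F}
F=\sum\nolimits_{r,s}g_{rs}\,(\D\Pp\;V_r)(V_s^*\,\D\Pp)
=\sum\nolimits_{r,s}g_{rs}\,\Pp\,(L_r\,f\,L_s^*)\,\Pp .
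\end{equation}
The operator $*_\theta$ commutes with multiplication by functions, and
$*_\theta f=-f$ by Lemma~\ref{le:basic}. Hence $*_\theta F=-F$.

\smallskip
(iii) The matrices
$$
X_r:=V_r\Psi^*=L_r\qp,\qquad
Y_r:=\sum\nolimits_s\Psi V_s^*\,g_{rs}=\sum\nolimits_s\qp L_s^*\,g_{rs}
$$
have entries in $\cR$. By \eqref{eq:Q} and $\Psi^*\Psi=\II_2$,
$$
\sum\nolimits_rX_rY_r=\Qp,\qquad
Y_rX_t=\Psi\Big(\sum\nolimits_sg_{rs}h_{st}\Big)\Psi^*=\delta_{rt}\,\qp .
$$
So the block row $X=(X_r)$ and the block column $Y=(Y_r)$ satisfy
$XY=\Qp$ and $YX=\qp^{\oplus k}$, which is the asserted equivalence.
Finally $\Top(1)=0$, and $\Top(\qp)=1$ by Lemma~\ref{le:basic}.
\end{proof}

\subsection{An example in every charge}
We illustrate the construction with the 't~Hooft data
({\em cf}.\ \cite{atiyah}). The example also shows that inverting $\Delta$
does not make the theorem vacuous. At $\theta=0$, write $\Psi$ as a column
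of two quaternions $\psi,\chi$, let $\epsilon_0,\ldots,\epsilon_k$ be the
standard basis of $\HH^{k+1}$, and take
$$
V_r=\epsilon_0\,\psi+\epsilon_r\,(\chi-r\psi),\qquad
V_r^*V_s=|\psi|^2+\delta_{rs}\,|\chi-r\psi|^2 .
$$
This Gram matrix is real and everywhere positive definite. The
coefficients of the $V_r$ therefore give complex matrices $m^j$ which
solve the undeformed equations \eqref{eq:monad} and have $\Delta>0$.

For general $\theta$, let $U_1=U_2^*$ and $U_3=U_4^*$ be the unitary
generators of the noncommutative torus with $U_jU_l=\eta_{lj}U_lU_j$. Then
$M^j=m^jU_j$ satisfies \eqref{eq:Bcomm} and \eqref{eq:monad}. The
resulting $\Delta$ is the image of the classical one under the
$*$-homomorphism $z_j\mapsto U_j\otimes z_j$, so it is invertible in the
smooth algebra of the product of this torus with $S^4_\theta$. Hence
$\cR$ maps to that algebra. The trace of the torus, tensored with the
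integral, then extends $\Top$ to $\K_0(\cR)$. In particular, constant
families of different charges remain inequivalent over $\cR$.

\section{Monads with Arbitrary Coefficients}\label{se:general}

In parts (ii) and (iii) of the proof, the relations \eqref{eq:Bcomm}
served only to move $g$ past other factors. One can use the relations
\eqref{eq:comm} of the sphere for this instead.

Let $\B$ now be any unital $*$-algebra, and let $M^1,\ldots,M^4$ be
$n\times k$ matrices over $\B$ which satisfy \eqref{eq:monad}. The proof
of Lemma~\ref{le:gram} still gives $\sigma_a^*\sigma_b=\delta_{ab}h$, with
$h$ a matrix over $\B\otimes\A(S^4_\theta)$. Let $h_j$ be the image of $h$
under the rotation of $S^4_\theta$ which multiplies functions of weight
$v$ by $c(w_j,v)^2$. We work in any differential graded $*$-algebra
containing $\B\otimes\Omega(S^7_\theta)$ in which $h$ and the $h_j$ are
invertible. In a completion to which the rotations extend, it is enough
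that $h$ be invertible. Define $\Qp$ as before, put $\Pp=\II_n-\Qp$, and
set
$$
M:=\begin{pmatrix}M^1&M^2&M^3&M^4\end{pmatrix},\qquad
G:=\diag(h_1^{-1},\ldots,h_4^{-1}).
$$
In what follows $\Psi$, $\qp$, $\pp$ and $f$ stand for their tensor
products with $\II_k$.

\begin{prop}\label{pr:general}
The matrices $X=M\qp$ and $Y=G\qp M^*$ satisfy $XY=\Qp$ and $YX=\qp$.
Moreover $\Pp$ is a projection, with curvature
$$
\Pp(\D\Pp)^2=\Pp M\,Gf\,M^*\Pp .
$$
\end{prop}

\begin{proof}
By \eqref{eq:comm} we have $\Psi_{ja}h=h_j\Psi_{ja}$, and
$\xi h_l=h_j\xi$ for every form $\xi$ of weight $w_j-w_l$. Thus
$G\Psi=\Psi(\II_2\otimes h^{-1})$, and $G$ commutes with $\qp$ and with
$\D\qp$. Since $M\Psi=(\sigma_1\ \ \sigma_2)$, we find
$$
XY=MG\Psi\Psi^*M^*=\Qp,\qquad
YX=G\Psi(\II_2\otimes h)\Psi^*=\qp .
$$
Hence $\Qp X=X$, so the self-adjoint matrix $\Qp$ is idempotent and
$\Pp X=0$. The last equation gives both $\Pp M=\Pp M\pp$ and
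$\D\Pp\;X=-\Pp M\,\D\qp$. As $\Qp=XGX^*$, equation \eqref{eq:curv} yields
\[
\Pp(\D\Pp)^2=\Pp M\pp\;\D\qp\;G\;\D\qp\;M^*\Pp=\Pp M\,Gf\,M^*\Pp .
\qedhere
\]
\end{proof}

So the complement of $\Pp$ is again a sum of $k$ Hopf bundles, and the
curvature is anti-self-dual for any extension of $*_\theta$ which commutes
with multiplication by functions.

\begin{rem}\label{re:mixed}
The trace formula, by contrast, does require a relation between the
parameters and their adjoints. Take $\theta=0$, $k=1$ and $M=S\,\II_4$,
where $S^*S=1$ but $SS^*\neq1$. Then \eqref{eq:monad} and the first
relation in \eqref{eq:Bcomm} hold, and $h=1$, yet
$\Tr\Pp=4-2SS^*\neq2$. This is why Definition~\ref{de:B} states the second
relation explicitly.
\end{rem}

\begin{thebibliography}{99}

\bibitem{atiyah} M.F.~Atiyah, {\em Geometry of Yang--Mills Fields},
Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1979.

\bibitem{adhm} M.F.~Atiyah, N.J.~Hitchin, V.G.~Drinfel'd, Yu.I.~Manin,
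{\em Construction of instantons}, Phys. Lett. A {\bf 65} (1978), 185--187.

\bibitem{brain} S.~Brain, {\em The noncommutative topology of
anti-self-dual gauge fields}, arXiv:1303.1835.

\bibitem{bl:adhm} S.~Brain, G.~Landi, {\em Families of monads and
instantons from a noncommutative ADHM construction}, arXiv:0901.0772.

\bibitem{bl:mod} S.~Brain, G.~Landi, {\em Moduli spaces of noncommutative
instantons: gauging away noncommutative parameters}, arXiv:0909.4402.

\bibitem{bl:hopf} S.~Brain, G.~Landi, {\em Differential and twistor
geometry of the quantum Hopf fibration}, arXiv:1103.0419.

\bibitem{bvs} S.~Brain, W.D.~van Suijlekom, {\em The ADHM construction of
instantons on noncommutative spaces}, arXiv:1008.4517.

\bibitem{connes} A.~Connes, {\em Noncommutative Geometry}, Academic Press,
1994.

\bibitem{cdv} A.~Connes, M.~Dubois-Violette, {\em Noncommutative
finite-dimensional manifolds. I. Spherical manifolds and related
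examples}, Commun. Math. Phys. {\bf 230} (2002), 539--579.

\bibitem{cl} A.~Connes, G.~Landi, {\em Noncommutative manifolds, the
instanton algebra and isospectral deformations}, Commun. Math. Phys.
{\bf 221} (2001), 141--159.

\bibitem{lprs} G.~Landi, C.~Pagani, C.~Reina, W.D.~van Suijlekom,
{\em Noncommutative families of instantons}, arXiv:0710.0721.

\bibitem{lvs} G.~Landi, W.D.~van Suijlekom, {\em Principal fibrations from
noncommutative spheres}, Commun. Math. Phys. {\bf 260} (2005), 203--225.

\end{thebibliography}

\end{document}
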